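\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,tikz,float}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\vare}{\varepsilon}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}
\newtheorem{thm}{}[section]

\title{Six-cycles, prisms and Erd\H{o}s-Hajnal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The six-cycle $C_6$ is the shortest cycle for which the Erd\H{o}s-Hajnal conjecture has not been proved. The best bound known for it has been the general one, which gives a clique or stable set of size $2^{\Omega(\sqrt{\log n\log\log n})}$ in an $n$-vertex graph.

We improve the power of $\log n$: every $n$-vertex graph with no induced six-cycle has a clique or stable set of size $2^{\Omega((\log n)^{3/5})}$. The same is true if we exclude only the five-cycle with a hat. Both results are cases of a theorem about an infinite family of pairs of excluded graphs.
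\end{abstract}

\section{Introduction}

All graphs are finite and simple, and logarithms are to base two. We write $|G|$ for the number of vertices of $G$, $\overline G$ for its complement, and $\kappa(G)$ for the size of its largest clique or stable set. A {\em copy} of $H$ in $G$ is an isomorphism from $H$ to an induced subgraph of $G$, and $G$ is {\em $H$-free} if there is none. Erd\H{o}s and Hajnal~\cite{EH0,EH} proposed:

\begin{thm}\label{conj}
{\bf Conjecture:} For each graph $H$ there is some $\vare>0$ such that $\kappa(G)\ge |G|^\vare$ whenever $G$ is $H$-free.
\end{thm}

They proved this with $2^{\vare\sqrt{\log |G|}}$ in place of $|G|^\vare$. Buci\'c, Nguyen, Scott and Seymour~\cite{BNSS} improved that to $2^{\vare\sqrt{\log|G|\log\log|G|}}$, which is the best bound known for general $H$.

A {\em hat} on an induced cycle of length at least four is a vertex outside the cycle whose neighbours in it are the two ends of an edge. Chudnovsky and Seymour~\cite{hats} obtained a polynomial bound when all cycles with hats are excluded together. Polynomial bounds have since been proved when we exclude:
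\begin{itemize}
\item any one graph with at most five vertices (the last cases are in~\cite{C5,P5});
\item any one path~\cite{nguyen,HZZ}, or any one of certain other graphs, some with six vertices~\cite{IV,HJZ,TN};
\item both $C_6$ and its complement, or both the five-cycle with a hat and its complement~\cite{C5}.
\end{itemize}
When $C_6$ is excluded by itself, we know of no earlier improvement on the general bound. Our main result is:

\begin{thm}\label{main}
There exists $\vare>0$ such that $\kappa(G)\ge 2^{\vare(\log |G|)^{3/5}}$ for every non-null $C_6$-free graph $G$.
\end{thm}

The smallest cycle with a hat is the complement of the five-vertex path, which is covered by~\cite{P5}. For the next one we prove:

\begin{thm}\label{hat}
Let $H$ be the five-cycle with a hat. There exists $\vare>0$ such that $\kappa(G)\ge 2^{\vare(\log |G|)^{3/5}}$ for every non-null $H$-free graph $G$.
\end{thm}

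These bounds are not polynomial, so they fall short of \ref{conj} for both graphs. Nor have we been able to improve the exponent $1/2$ for every $H$. The graphs that our method handles are as follows.

A {\em threshold graph} is one in which every non-null induced subgraph has a vertex adjacent to all or none of its other vertices. Let us say $H$ is {\em combed} if $V(H)$ can be partitioned into two sets $S,R$ such that:
\begin{itemize}
\item the edges between $S$ and $R$ form a matching;
\item $H[R]$ is a threshold graph; and
\item either $S$ is a clique, or $H[S]$ is a star whose centre has no neighbour in $R$.
\end{itemize}
We call $S$ the {\em spine}. For instance, two cliques joined by a matching form a combed graph.

\begin{thm}\label{general}
For all combed graphs $H_1,H_2$ there exists $\vare>0$ such that $\kappa(G)\ge 2^{\vare(\log |G|)^{3/5}}$ for every non-null graph $G$ that is both $H_1$-free and $\overline{H_2}$-free.
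\end{thm}

The six-cycle is combed, with any three consecutive vertices as spine. Its complement is the {\em prism}, two triangles joined by a perfect matching, and this is combed too. So \ref{main} follows from \ref{general}, taking $H_1=C_6$ and $H_2=\overline{C_6}$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.8,
 s/.style={circle,draw,fill=black,inner sep=1.8pt},
 r/.style={circle,draw,fill=white,inner sep=1.8pt}]
\node[s] (a) at (0,0) {}; \node[s] (b) at (1,1) {}; \node[s] (c) at (1,-1) {};
\node[r] (d) at (3,1) {}; \node[r] (e) at (3,-1) {}; \node[r] (f) at (4,0) {};
\draw (a)--(b)--(d)--(f)--(e)--(c)--(a);
\node[s] (g) at (7,1) {}; \node[s] (h) at (7,-1) {}; \node[s] (i) at (8,0) {};
\node[r] (j) at (11,1) {}; \node[r] (k) at (11,-1) {}; \node[r] (l) at (10,0) {};
\draw (g)--(h)--(i)--(g) (j)--(k)--(l)--(j) (g)--(j) (h)--(k) (i)--(l);
\end{tikzpicture}
\caption{The six-cycle and the prism, with spines in black.}
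\end{figure}

To deduce \ref{hat}, let $H$ consist of a cycle with vertices $v_1,\ldots,v_5$ in order, and a hat $u$ adjacent to $v_1,v_2$. Then $\{v_3,v_4\}$ is a spine of $H$, and the remainder is a triangle with a pendant edge. Also $\{u,v_3,v_5\}$ is a spine of $\overline H$, and the remainder is a three-vertex path.

A set $X\subseteq V(G)$ is {\em $x$-sparse} if $G[X]$ has maximum degree at most $x|X|$, and {\em $x$-restricted} if it is $x$-sparse in $G$ or in $\overline G$. A {\em blockade} is a sequence $(B_1,\ldots,B_\ell)$ of disjoint nonempty subsets of $V(G)$, its {\em blocks}. It has {\em length} $\ell$ and {\em width} $\min_i|B_i|$. It is {\em $x$-sparse} if for all $i<j$, each vertex of $B_j$ has at most $x|B_i|$ neighbours in $B_i$. It is {\em $x$-restricted} if it is $x$-sparse in $G$ or in $\overline G$. Most of the paper is devoted to proving:

\begin{thm}\label{blockade}
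For every integer $h\ge2$ there exists $D\ge1$ with the following property. Let $H_1,H_2$ be combed graphs with at most $h$ vertices each, let $g\ge 16h$ be an integer, and let $x=2^{-g^3}$. Then every non-null graph $G$ that is $H_1$-free and $\overline{H_2}$-free has either
\begin{itemize}
\item an $x$-restricted set with at least $2^{-Dg^4}|G|$ vertices; or
\item an $x$-restricted blockade of some length $\ell\ge2$, with width at least $\ell^{-Dg^2}|G|$.
\end{itemize}
\end{thm}

The passage from blockades to cliques and stable sets is a standard argument (see~\cite{EH,BNSS}). A {\em cograph} is a graph with no induced four-vertex path, and $\mu(G)$ denotes the largest number of vertices of an induced cograph in $G$. Cographs are closed under disjoint union and complementation. They are perfect, so $\mu(G)\ge\kappa(G)\ge \mu(G)^{1/2}$.

\bigskip
\noindent{\bf Proof of \ref{general}, assuming \ref{blockade}.}\ \
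Let $h=\max(|H_1|,|H_2|,2)$, and take $D$ from \ref{blockade}. We may assume that $|G|\ge2$, and so $m=\mu(G)\ge2$. Let $g\ge16h$ be the least integer with $2^{g^3}\ge 2m$, and put $x=2^{-g^3}$ and $\rho=Dg^2+2$. Choose a non-null induced subgraph $F$ of $G$ with $|F|/\mu(F)^\rho$ maximum, and apply \ref{blockade} to $F$.

Suppose that we obtain a blockade $(B_1,\ldots,B_\ell)$. We may assume it is $x$-sparse in $F$, since the other case is the same in the complement. For $i=\ell,\ell-1,\ldots,1$ in turn, we choose $C_i\subseteq B_i$ such that $C_i\cup\cdots\cup C_\ell$ induces a cograph. When we come to $B_i$, at most $m$ vertices have been chosen, and $mx\le 1/2$. So the set $B_i'$ of vertices in $B_i$ with no chosen neighbour satisfies
$$|B_i'|\ge |B_i|/2>\ell^{-\rho}|F|.$$
Let $C_i$ induce a largest cograph in $F[B_i']$. The choice of $F$ gives
$$|C_i|\ge \mu(F)\left(|B_i'|/|F|\right)^{1/\rho}>\mu(F)/\ell.$$
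But then $C_1\cup\cdots\cup C_\ell$ induces a cograph in $F$ with more than $\mu(F)$ vertices, which is impossible.

So $F$ has an $x$-restricted set $X$ with $|X|\ge 2^{-Dg^4}|F|$. By greedy colouring, $X$ includes a clique or stable set of size at least $|X|/(x|X|+1)$. This size is at most $m$, and so $|X|\le 2m$. Using the choice of $F$ again,
$$|G|\le m^\rho|F|\le 2m^{\rho+1}2^{Dg^4}.$$
Since $\log m\le g^3$ and $g=O((\log m)^{1/3})$, we have $\log|G|=O(g^5)=O((\log m)^{5/3})$, with constants depending only on $h$. As $\kappa(G)\ge m^{1/2}$, this proves \ref{general}.~\bbox

Here is an outline of the proof of \ref{blockade}, for a sparse graph that contains no prism. Suppose we can find a clique of $2^{\Theta(g)}$ vertices, each with $x^{O(1)}|G|$ neighbours that are adjacent to no other vertex of the clique. These sets of private neighbours form a blockade. No triangle meets three of its blocks, since that would give a prism. It follows easily that there is an $x$-sparse blockade of length $2^{\Omega(g)}$ and width $x^{O(1)}|G|$, as \ref{blockade} requires. In comparison, the argument of~\cite{BNSS} gives length about $\log(1/x)$ at this width.

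To find the clique, we first find a part of the graph that is nearly complete, and take a random sample from it. This part may be far too small to be useful by itself. But the private neighbours are drawn from the whole graph, so its size does not affect the width of the blockade. There are two ways to fail. If there is no such nearly complete part, we can pass to a much sparser subgraph and start again. If its vertices have too few private neighbours, it has almost no edges to almost all of the graph, and repeating this produces a much longer blockade, whose length makes up for its smaller width.

Blockades of private neighbours of a stable set with a common neighbour (``combs'') are central in~\cite{C5}, and passing repeatedly to sparser subgraphs is the iterative sparsification of Nguyen, Scott and Seymour~\cite{IV,P5}. What we add is the sampling of a large clique with private neighbours, and the balance between the three outcomes.

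\section{Rainbow threshold graphs}

A copy of a graph is {\em rainbow} in a blockade if its vertices lie in pairwise different blocks. In this section we show that a blockade with no rainbow copy of a given threshold graph yields a long restricted blockade.

\begin{thm}\label{rainbow}
Let $j\ge0$ and $t\ge2$ be integers, let $0<x\le1$, and let $J$ be a threshold graph with at most $j$ vertices. Let $(B_1,\ldots,B_T)$ be a blockade in a graph $G$, of width at least $w$, where $T\ge(9t)^j$. Then either there is a rainbow copy of $J$, or $G$ has an $x$-restricted blockade of length $t$ and width at least $(x/2)^jw$.
\end{thm}
\Proof
We use induction on $j$. The result is trivial if $J$ is null, so we assume it is not. By taking complements of $G$ and $J$ if necessary, we may assume that some $u\in V(J)$ is adjacent to all other vertices of $J$. Let $T'=(9t)^{j-1}$. By discarding blocks we may assume that $T=9tT'$.

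For distinct $i,k$, say that $v\in B_i$ {\em sees} $B_k$ if $v$ has at least $x|B_k|/2$ neighbours in $B_k$. Suppose that some $v$ sees at least $T'$ blocks. Its sets of neighbours in those blocks form a blockade of width at least $xw/2$, and we apply the inductive hypothesis to this blockade and $J\setminus u$. We obtain either the restricted blockade that we want, or a rainbow copy of $J\setminus u$, which $v$ extends to a rainbow copy of $J$.

Thus we may assume that every vertex sees fewer than $T'$ blocks. Choose $I\subseteq\{1,\ldots,T\}$ with $|I|=2t$ uniformly at random. For $i\in I$, let $B_i'$ be the set of vertices in $B_i$ that see no block $B_k$ with $k\in I$. Given that $i\in I$, a vertex of $B_i$ fails to be in $B_i'$ with probability at most
$$\frac{(2t-1)T'}{T-1}\le\frac{2tT'}{T}<\frac14.$$
So we can choose $I$ with $\sum_{i\in I}|B_i\setminus B_i'|/|B_i|\le t/2$. Then there are $t$ indices $i\in I$ with $|B_i'|\ge|B_i|/2$. If $i,k$ are two of them, each vertex of $B_i'$ has fewer than $x|B_k|/2\le x|B_k'|$ neighbours in $B_k'$. Hence these $t$ sets form an $x$-sparse blockade of width at least $w/2$. This proves \ref{rainbow}.~\bbox

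\section{Nearly complete distributions}

The results of this section hold for any excluded graph. They are a version of the off-diagonal arguments of Fox and Sudakov~\cite{FS}, and we prove them in the form we need. The device of deleting one edge at a time is taken from~\cite{BNSS}. In this section we regard every vertex as nonadjacent to itself. Note that a set with one vertex is $z$-sparse for every $z>0$.

\begin{thm}\label{pair}
Let $h\ge2$ be an integer, let $a=2h^2+2$, and let $0<z\le1/2$. Let $H$ be a graph with at most $h$ vertices, and let $G$ be a non-null $H$-free graph in which no $z$-sparse set has at least $z^a|G|$ vertices. Then there exist $A,B\subseteq V(G)$, not necessarily disjoint, with $|A|,|B|\ge 2z^a|G|$, such that at most $3z|A||B|$ of the pairs in $A\times B$ are nonadjacent.
\end{thm}
\Proof
Let $n=|G|$. Then $z^an>1$. By adding vertices to $H$ we may assume that $|H|=h$.

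\claim{1}{There are at least $z^{h^2}n^h$ copies of $K_h$ in $G$.}
Let $X\subseteq V(G)$ with $|X|\ge 2z^an$. At least half of the vertices of $X$ have more than $z|X|/2\ge z^2|X|$ neighbours in $X$, since otherwise the remaining vertices of $X$ would form a $z$-sparse set of size at least $z^an$. Starting with $X=V(G)$, choose such a vertex, replace $X$ by its set of neighbours in $X$, and repeat. For $0\le i<h$, after $i$ vertices have been chosen we have $|X|\ge z^{2i}n\ge 2z^an$, and so there are at least $z^{2i+1}n$ choices for the next. Multiplying these numbers proves (1).

\bigskip

Let $J_0,\ldots,J_p$ be graphs with vertex set $V(H)$, where $J_0$ is complete, $J_p=H$, and each is obtained from its predecessor by deleting one edge. Let $N_i$ be the number of copies of $J_i$ in $G$. Since $N_0>0=N_p$, there is a least $i$ with $N_{i+1}<zN_i$. By (1), $N_i\ge z^iN_0\ge z^{2h^2}n^h$.

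Let $uv$ be the edge of $J_i$ that is not in $J_{i+1}$. For each copy $\phi$ of $J_i\setminus\{u,v\}$, let $A_\phi$ be the set of images of $u$ in extensions of $\phi$ to a copy of $J_i\setminus v$. Define $B_\phi$ in the same way with $u,v$ exchanged. Let $e_\phi$ be the number of adjacent pairs in $A_\phi\times B_\phi$, and $f_\phi$ the number of nonadjacent pairs of distinct vertices in it. Then $\sum_\phi e_\phi=N_i$ and $\sum_\phi f_\phi=N_{i+1}$.

There are at most $n^{h-2}$ choices of $\phi$. So those with $e_\phi\ge N_i/(2n^{h-2})$ contribute at least $N_i/2$ to the first sum, and one of them therefore satisfies $f_\phi\le 2ze_\phi$. For this $\phi$, let $A=A_\phi$ and $B=B_\phi$. Since $|A||B|\ge e_\phi\ge z^{2h^2+1}n^2$, we have
$$|A|,|B|\ge z^{a-1}n\ge\max(2z^an,1/z).$$
The number of nonadjacent pairs in $A\times B$ is at most $f_\phi+|A|\le 3z|A||B|$. This proves \ref{pair}.~\bbox

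If $\pi$ is a probability distribution on $V(G)$, its {\em defect} in $G$ is the probability that two independent samples from $\pi$ are equal or nonadjacent.

\begin{thm}\label{dense}
Let $h,a,z,H$ be as in \ref{pair}, let $k\ge0$ be an integer, and let $G$ be a non-null $H$-free graph. Then either
\begin{itemize}
\item $G$ has a $z$-sparse set with at least $z^{ak}|G|$ vertices; or
\item there is a probability distribution $\pi$ on $V(G)$ with defect at most $2^{-k}+12z$, such that $\pi(v)\le 1/(z^{ak}|G|)$ for every $v\in V(G)$.
\end{itemize}
\end{thm}
\Proof
For $k=0$, take the uniform distribution. Let $k\ge1$; we use induction on $k$, and assume that the first outcome is false. Then \ref{pair} applies, giving sets $A,B$. Moreover, if $X\subseteq V(G)$ with $|X|\ge z^a|G|$, the inductive hypothesis applied to $G[X]$ gives a distribution on $X$ with defect at most $2^{1-k}+12z$, in which each vertex has probability at most $1/(z^{ak}|G|)$.

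Let $B'$ be the set of vertices in $B$ that are nonadjacent to at most $6z|A|$ vertices of $A$. Then $|B'|\ge|B|/2\ge z^a|G|$, so there is such a distribution $\pi_B$ on $B'$. Let $A'$ be the set of vertices in $A$ that are nonadjacent to a sample from $\pi_B$ with probability at most $12z$. The average of this probability over $A$ is at most $6z$, and so $|A'|\ge|A|/2\ge z^a|G|$. Hence there is such a distribution $\pi_A$ on $A'$.

Let $\pi=(\pi_A+\pi_B)/2$. It satisfies the bound on $\pi(v)$, and its defect is at most
$$\tfrac12\left(2^{1-k}+12z\right)+\tfrac12\cdot 12z=2^{-k}+12z.$$
This proves \ref{dense}.~\bbox

\section{Private neighbours}

Now we use the hypothesis that the excluded graph is combed. The next result is the key step. In it, $y$ is the sparsity that we have, $z$ is the sparsity that we are trying to reach, and $x$ is the sparsity required of a blockade.

\begin{thm}\label{step}
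Let $h,t\ge2$ be integers, and define
$$a=2h^2+2,\qquad T=(9t)^h,\qquad k=\lceil 3\log T\rceil+1.$$
Let $0<x\le z\le y\le T^{-8}$, and let $\lambda=z^{a(k+1)}$. Let $H$ be a combed graph with at most $h$ vertices, and let $F$ be a non-null $H$-free graph with maximum degree at most $y|F|$. Then $F$ has either
\begin{itemize}
\item a $z$-restricted set with at least $\lambda|F|/2$ vertices; or
\item an $x$-sparse blockade of length at least $y^{-1/4}$ and width at least $\lambda|F|/4$; or
\item an $x$-restricted blockade of length $t$ and width at least $x^{2h+3}|F|$.
\end{itemize}
\end{thm}
\Proof
We assume that the first and third outcomes are false. In particular $\lambda|F|>2$, and so $y|F|>2$. Let $S$ be a spine of $H$ and let $R=V(H)\setminus S$. If $S$ is a clique we are in the {\em clique case}, and otherwise in the {\em star case}. Call a pair of vertices of $F$ {\em good} if they are distinct, and are adjacent in the clique case and nonadjacent in the star case.

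For claims (1)--(3), fix $X\subseteq V(F)$ with $|X|\ge|F|/2$.

\claim{1}{There is a probability distribution $\pi$ on $X$, with $\pi(q)\le 2/(\lambda|F|)$ for each $q\in X$, such that two independent samples form a good pair with probability at least $1-T^{-3}$. In the star case we may arrange that $\pi$ is supported on the neighbours of some $v\in X$.}
Note that $2^{-k}+12z\le T^{-3}$. In the clique case, apply \ref{dense} to $F[X]$. In the star case, $X$ is not $z$-sparse, because the first outcome is false. So some $v\in X$ has more than $z|X|$ neighbours in $X$. These neighbours induce an $\overline H$-free subgraph of $\overline F$, and we apply \ref{dense} to that subgraph.

In both cases \ref{dense} is applied to a graph with at least $z|F|/2$ vertices, and $z^{ak}\cdot z|F|/2\ge\lambda|F|/2$. Thus the first outcome of \ref{dense} would give the first outcome of the theorem, and so the second outcome of \ref{dense} holds. This proves (1).

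\bigskip

Write $N(u)$ for the set of neighbours of $u$ in $F$. Let $Z$ be the set of all $u\in X$ such that $\pi(N(u))\le T^{-3}$ and, in the star case, $u\notin N(v)\cup\{v\}$. The sum of $\pi(N(u))$ over all $u\in V(F)$ is the expected degree of a sample from $\pi$, which is at most $y|F|$. Consequently
$$|X\setminus Z|\le T^3y|F|+y|F|+1\le (T^3+2)y|F|.$$
Let $W$ be the set of vertices in $X$ with at least $x^2|F|$ neighbours in $Z$.

\claim{2}{$\pi(W)\le 1/2$.}
Suppose not. Choose $q_1,\ldots,q_T$ independently from $\pi$ conditioned on $W$. This conditioning multiplies the probability of each vertex by at most two. So each pair $q_i,q_j$ with $i\ne j$ fails to be good with probability at most $4T^{-3}$, and the probability that some pair fails is at most $2/T$.

For each $i$, let $B_i$ be the set of vertices in $N(q_i)\cap Z$ that are adjacent to no $q_j$ with $j\ne i$. Given $q_i$, a vertex of $N(q_i)\cap Z$ fails to be in $B_i$ with probability at most $T\cdot 2T^{-3}$, by the definition of $Z$. By Markov's inequality, the probability that $|B_i|<|N(q_i)\cap Z|/2$ is at most $4T^{-2}$. Since $2/T+T\cdot4T^{-2}<1$, we can choose $q_1,\ldots,q_T$ such that all pairs are good and $|B_i|\ge x^2|F|/2$ for all $i$.

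The sets $B_1,\ldots,B_T$ are pairwise disjoint, and none of them contains any $q_j$. In the clique case this is because $q_j$ is adjacent to at least two of $q_1,\ldots,q_T$; in the star case it is because $q_j\in N(v)$, and so $q_j\notin Z$.

Apply \ref{rainbow} to $(B_1,\ldots,B_T)$ and $H[R]$, taking $j=h$. Since
$$(x/2)^h\cdot x^2|F|/2\ge x^{2h+3}|F|$$
and the third outcome is false, there is a rainbow copy $\phi$ of $H[R]$. We extend $\phi$ to $S$ as follows.
\begin{itemize}
\item If $s\in S$ has a neighbour $r\in R$, map $s$ to $q_i$, where $\phi(r)\in B_i$.
\item In the star case, map the centre of the star to $v$.
\item Map the remaining vertices of $S$ to distinct vertices $q_i$ such that $B_i$ is disjoint from $\phi(R)$. There are enough of these, since $T\ge h$.
\end{itemize}
This map is injective, because the edges between $S$ and $R$ form a matching and $\phi$ is rainbow. It gives a copy of $H[S]$, because all pairs $q_i,q_j$ are good and, in the star case, $v$ is adjacent to every $q_i$. Finally, a vertex of $B_i$ is adjacent to $q_i$ and to no other $q_j$, and in the star case it is nonadjacent to $v$. So we have a copy of $H$ in $F$, a contradiction. This proves (2).

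\claim{3}{There are disjoint $A,X'\subseteq X$ with $|A|\ge\lambda|F|/4$ and $|X'|\ge|X|-y^{1/2}|F|$, such that every vertex of $X'$ has at most $x|A|$ neighbours in $A$.}
By (1) and (2), $|X\setminus W|\ge\lambda|F|/4$. Choose $A\subseteq X\setminus W$ with $|A|=\lceil\lambda|F|/4\rceil$; thus $|A|\le\lambda|F|\le y|F|$. Each vertex of $A$ has fewer than $x^2|F|$ neighbours in $Z$. So at most $x|F|\le y|F|$ vertices of $Z$ have more than $x|A|$ neighbours in $A$. Let $X'$ be obtained from $Z\setminus A$ by removing them. Then
$$|X\setminus X'|\le(T^3+4)y|F|\le T^4y|F|\le y^{1/2}|F|.$$
This proves (3).

\bigskip

Let $\ell=\lfloor y^{-1/2}/2\rfloor$; then $\ell\ge y^{-1/4}$. Put $X_0=V(F)$. For $i=1,\ldots,\ell$ in turn, apply (3) with $X=X_{i-1}$, and call the resulting sets $A_i,X_i$. This is legitimate, since $|X_{i-1}|\ge(1-(i-1)y^{1/2})|F|\ge|F|/2$. For $i<j$ we have $A_j\subseteq X_i$. Hence $(A_1,\ldots,A_\ell)$ is an $x$-sparse blockade, and the second outcome holds. This proves \ref{step}.~\bbox

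\section{Iterating}

To start the iteration we need a theorem of Fox and Sudakov~\cite{FS}:

\begin{thm}\label{FS}
For every $h$ there exists $c>0$ such that if $|H|\le h$ and $0<y\le1/2$, then every non-null $H$-free graph $G$ has a $y$-restricted set with at least $2^{-c(\log(1/y))^2}|G|$ vertices.
\end{thm}

They state this with edge-density in place of maximum degree. To obtain our version, apply theirs with $y/4$ in place of $y$, and delete the vertices whose degree is more than twice the average.

Now we can prove \ref{blockade}. We square the sparsity repeatedly until it reaches about $2^{-g^2}$, and then go to $x=2^{-g^3}$ in one step. If we went on squaring, the subgraph would become too small for the third outcome of \ref{step} to be useful. If we made the last step sooner, the blockade in the second outcome would be too short. Here is the statement again.

\begin{thm}\label{blockade2}
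For every integer $h\ge2$ there exists $D\ge1$ with the following property. Let $H_1,H_2$ be combed graphs with at most $h$ vertices each, let $g\ge 16h$ be an integer, and let $x=2^{-g^3}$. Then every non-null graph $G$ that is $H_1$-free and $\overline{H_2}$-free has either
\begin{itemize}
\item an $x$-restricted set with at least $2^{-Dg^4}|G|$ vertices; or
\item an $x$-restricted blockade of some length $\ell\ge2$, with width at least $\ell^{-Dg^2}|G|$.
\end{itemize}
\end{thm}
\Proof
Let $a=2h^2+2$, take $c$ from \ref{FS}, and define
$$b=8ah,\qquad C=\max(16ch,\,2b+1),\qquad D=4(b+C+h+2).$$
Let $t=2^g$, and define $T,k$ as in \ref{step}. Then $\log T\le h(g+4)\le 2hg$. So $k+1\le 8hg$, and $a(k+1)\le bg$.

Let $y_0=2^{-16hg}$; thus $2^{-g^2}\le y_0\le T^{-8}$. Let $p\ge0$ be minimum with $y_0^{2^p}\le2^{-g^2}$. Define $y_i=y_0^{2^i}$ for $1\le i\le p$, and $y_{p+1}=x$. Then $2^{-2g^2}\le y_p\le 2^{-g^2}$, and
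$$x\le y_{i+1}\le y_i\quad\text{and}\quad y_{i+1}\ge y_i^{\,g}\qquad(0\le i\le p).$$

Choose $i\in\{0,\ldots,p\}$ maximum such that $G$ has a $y_i$-restricted set $X$ with $|X|\ge y_i^{Cg}|G|$. This is possible, since by \ref{FS} there is such a set for $i=0$. Write $y=y_i$ and $z=y_{i+1}$. If $X$ is $y$-sparse in $G$, apply \ref{step} to $G[X]$ and $H_1$. Otherwise apply it to $\overline G[X]$ and $H_2$. In both cases $\lambda\ge z^{bg}$, and there are three possibilities.

First, suppose we obtain a $z$-restricted set $Y$ with $|Y|\ge z^{bg}|X|/2$. If $i<p$, then $z=y^2$ and
$$|Y|\ge y^{2bg+1+Cg}|G|\ge y^{2Cg}|G|=z^{Cg}|G|,$$
contrary to the maximality of $i$. So $i=p$ and $z=x$. Then
$$|Y|\ge 2^{-bg^4-2Cg^3-1}|G|\ge2^{-Dg^4}|G|,$$
and the first outcome holds.

Second, suppose we obtain an $x$-restricted blockade of length $\ell\ge y^{-1/4}$ and width at least $z^{bg}|X|/4$. Then $\ell\ge2$. Since $z\ge y^g$ and $y\ge\ell^{-4}$, the width is at least
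$$y^{bg^2+Cg+2}|G|\ge y^{(b+C+2)g^2}|G|\ge\ell^{-Dg^2}|G|,$$
and the second outcome holds.

Third, suppose we obtain an $x$-restricted blockade of length $\ell=2^g$ and width at least $x^{2h+3}|X|$. Since $y\ge2^{-2g^2}$, the width is at least
$$2^{-(2h+3+2C)g^3}|G|\ge\ell^{-Dg^2}|G|,$$
and again the second outcome holds. This proves \ref{blockade2}, and hence \ref{general}, \ref{main} and \ref{hat}.~\bbox

\end{document}
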